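# The optimal constants in the Hellinger oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Baraud, Birgé and Sart bounds the squared Hellinger loss of a ρ-estimator by $13+8\sqrt2\approx24.3$ times the approximation error, plus a local complexity term. We determine the best leading constant for a theorem of this kind, for arbitrary countable models and independent observations. It is $2+\sqrt2$ for deviation bounds on estimators with values in the model, $3$ for risk bounds on randomised estimators with values in the model, and $2$ for unrestricted estimators. The constant $2$ is reached by mixtures of elements of the model. For finite and VC-subgraph models, each constant is reached within $\varepsilon$ at the cost of a factor $O(1/\varepsilon)$ in the usual remainder, and this cost is necessary. The case of two densities closes a gap left by Modak, Balakrishnan and Suresh.

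## 1. Setting and previous results

We use the framework of Baraud, Birgé and Sart [BBS]. We observe independent variables $X_1,\dots,X_n$, $n\ge3$, where $X_i$ has an unknown density $s_i$ on a σ-finite measure space $(\mathcal X_i,\mu_i)$.

A *density* is an $n$-tuple $t=(t_1,\dots,t_n)$ of probability densities. We view it as one function on the disjoint union of the $\mathcal X_i$ and integrate against $\sum_i\mu_i$, so that $\int t=n$. The loss is
$$h^2(s,t)=\tfrac12\int(\sqrt s-\sqrt t)^2=n-\int\sqrt{st}.$$
In the i.i.d. case this is $n$ times the usual squared Hellinger distance.

A *model* is a countable set $S$ of densities at positive mutual distances. A separable model is handled, as in [BBS], through a countable dense subset. The letter $C$ denotes universal constants that may change from line to line.

Let $\zeta_1,\dots,\zeta_n$ be independent uniform signs, independent of the data. Write
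$$\mathsf Nf=\sum_if(X_i),\qquad \mathsf Zf=\mathsf Nf-\int fs,\qquad \mathsf Rf=\sum_i\zeta_if(X_i).$$
Let $\psi(u)=(u-1)/\sqrt{1+u^2}$ and $\psi(\infty)=1$. For a density $\bar s$, put
$$\psi_t=\psi\big(\sqrt{t/\bar s}\big)\quad(\text{with }0/0=1),\qquad y_t^2=h^2(s,t)+h^2(s,\bar s),$$
$$\mathfrak w(y)=\mathbb E\sup_{t\in S:\,y_t\le y}|\mathsf Z\psi_t|,\qquad \mathfrak r(y)=\mathbb E\sup_{t\in S:\,y_t\le y}|\mathsf R\psi_t|,$$
where $\sup\varnothing=0$. Symmetrisation gives $\mathfrak w\le2\mathfrak r$. In the i.i.d. framework, desymmetrisation and (F1) below also give $\mathfrak r(y)\le2\mathfrak w(y)+\sqrt6\,y$.

Let $c_0=1/(16+8\sqrt2)$ and $D^S(s,\bar s)=1\vee\sup\{y^2:\mathfrak w(y)>c_0y^2\}$. The main theorem of [BBS] (Theorem 3) says that a ρ-estimator $t_0\in S$ satisfies, for every $\xi>0$ and with probability at least $1-e^{-\xi}$,
$$h^2(s,t_0)\le\inf_{\bar s\in S}\Big\{(14+8\sqrt2)h^2(s,\bar s)-h^2(s,S)+CD^S(s,\bar s)\Big\}+C(1+\xi).\tag{1}$$

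Baraud and Birgé [BB] extended the scope of this theorem. Compton and Li [CL] obtained Hellinger guarantees for minimum-distance estimators. Neither work determines the best leading constant.

To my knowledge, the sharpest results on that constant concern two densities and i.i.d. data. One asks for the least factor $\lambda$ such that a test can find the closer density whenever it is $\lambda$ times closer in $h^2$.

- Baraud's test [B] shows that this factor is at most $3+2\sqrt2\approx5.83$.
- Modak, Balakrishnan and Suresh [MBS] proved that it is at least $2+\sqrt2\approx3.41$. They matched this for densities with disjoint supports and left the general case open.

For total variation and finite models the optimal constants are known: $3$ for selection and $2$ for unrestricted estimators (Bousquet, Kane and Moran [BKM]; see [AA] for recent work). These results do not transfer to $h^2$.

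## 2. Results

We consider three types of estimator. In the first two, $\hat w$ is a finitely supported probability on $S$ computed from the data.

| Type $k$ | Output | Loss $L_k$ | Constant $\lambda_k$ |
|---|---|---|---|
| 1 | the mixture $\sum_t\hat w_tt$ | $h^2(s,\sum_t\hat w_tt)$ | $2$ |
| 2 | a random draw from $\hat w$ | $\sum_t\hat w_th^2(s,t)$ | $3$ |
| 3 | an element $\hat t\in S$ | $h^2(s,\hat t)$ | $2+\sqrt2$ |

In each case $\mathbb EL_k$ is the risk of the output. Put
$$D_\varepsilon(s,\bar s)=1\vee\sup\{y^2:\mathfrak r(y)>\varepsilon y^2\}.$$

**Theorem 1.** Let $S$ be a model, $0<\varepsilon\le1/60$ and $k\in\{1,2,3\}$. There is an estimator of type $k$, depending only on $S$ and $\varepsilon$, such that for every $s$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
$$L_k\le\inf_{\bar s\in S}\Big\{(\lambda_k+C\varepsilon)\,h^2(s,\bar s)+C\varepsilon D_\varepsilon(s,\bar s)\Big\}+C\,\frac{1+\xi}\varepsilon .$$

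Compared with (1), the dimension uses the symmetrised process and the threshold $\varepsilon$ in place of $c_0$. Some change of dimension is unavoidable; see the remark ending Section 7.

Say that $S$ has *dimension at most* $d\ge1$ if $\mathfrak r(y)\le y\sqrt d+d$ for all densities $s,\bar s$ and all $y>0$. By (F4) below, one can take
$$d=C\log(2|S|)\ \text{ if $S$ is finite},\qquad d=CV\big(1+\log_+(n/V)\big)\ \text{ if $S$ is VC-subgraph of index }V.\tag{2}$$

**Theorem 2.** Let $k\in\{1,2,3\}$.

(a) *Model selection.* Let $S=\bigcup_mS_m$ be a countable union of models of dimensions at most $d_m$. Let $\sum_me^{-\Delta_m}\le1$ and $0<\varepsilon\le1$. There is an estimator of type $k$ such that for every $s$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
$$L_k\le\inf_m\Big\{(\lambda_k+\varepsilon)h^2(s,S_m)+C\,\frac{d_m+\Delta_m+\xi}{\varepsilon}\Big\}.$$

(b) *Exact constants.* Let $S$ have dimension at most $d$, and fix $\xi>0$. There is an estimator of type $k$, depending on $d$ and $\xi$, such that for every $s$, with probability at least $1-e^{-\xi}$,
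$$\sqrt{L_k}\le\sqrt{\lambda_k}\;h(s,S)+C\sqrt{d+\log n+\xi}.$$

For VC-subgraph models, the term $\log n$ is absorbed by the value of $d$ in (2).

Theorem 2(a) settles the problem of [MBS]. Let $2+\sqrt2<\lambda\le6$, let $S=\{t,t'\}$, and suppose that $\lambda h^2(s,t)\le h^2(s,t')$. Then $h^2(s,t')\ge h^2(t,t')/4$. Take $k=3$ and $\varepsilon=(\lambda-\lambda_3)/3$. The estimator selects $t$ with probability at least $1-e^{-\xi}$ as soon as $h^2(t,t')\ge C(1+\xi)/\varepsilon^2$. So the critical factor is exactly $2+\sqrt2$.

One family of i.i.d. models gives all the lower bounds. Split $[0,1]$ into $M\ge2$ equal intervals $I_j$. Let $S^M=\{t^1,\dots,t^M\}$, where $t^j$ is the uniform density on $[0,1]\setminus I_j$. This model is VC-subgraph of index 2. Below, estimators may be randomised, and *proper* means with values in $S^M$.

**Theorem 3.**

(a) Let $q=1-1/M$. Over the densities with $h^2(s,S^M)\le n(1-\sqrt q)$, the maximal risk of every estimator is at least $n(1-q)$. That of every proper estimator is at least $n(1-q^{3/2})$.

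(b) Fix $0<\varepsilon\le1/4$ and let $M=1+\lceil8\varepsilon^2n/\log n\rceil$. For large $n$, every estimator satisfies
$$\sup_s\big\{\mathbb Eh^2(s,\hat s)-(2+\varepsilon)h^2(s,S^M)\big\}\ge\frac{\log n}{20\,\varepsilon}.$$
For proper estimators the same holds with $3+\varepsilon$ in place of $2+\varepsilon$.

(c) Let $M=2$, $0\le\varepsilon\le1/2$ and $\delta>0$. For every proper estimator there is a density $s$ such that
$$(2+\sqrt2+\varepsilon)h^2(s,S^2)\le n(1-\varepsilon/2)\quad\text{and}\quad\mathbb P\big[h^2(s,\hat s)\ge n(1-\delta)\big]\ge\tfrac15e^{-3n\varepsilon^2}.$$

The ratios in (a) are $1+\sqrt q$ and $1+\sqrt q+q$, which tend to $2$ and $3$. Part (c) with $\varepsilon=0$ is the lower bound of [MBS]. So none of the three constants can be lowered, even if a remainder $o(n)$ depending on the model is allowed. Parts (b) and (c) show that the factor $1/\varepsilon$ in Theorem 2(a) is necessary for each type.

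The results are statistical. I have not optimised $C$, and I make no claim of computational efficiency.

### Quoted results

Besides (1), we use the following facts from [BBS].

**(F1)** (Proposition 46.) $\int\psi_t^2s\le6y_t^2$.

**(F2)** (Proposition 45, a form of Talagrand's inequality.) Let $(U_{i,t})_t$, $i\le n$, be independent centred vectors indexed by a countable set. Suppose that $|U_{i,t}|\le1$ and $\sum_i\mathbb EU_{i,t}^2\le v^2$, and put $Z=\sup_t|\sum_iU_{i,t}|$. For $\varepsilon,x>0$, with probability at least $1-e^{-x}$,
$$Z\le(1+\varepsilon)\mathbb EZ+\varepsilon v^2/8+2(1+8/\varepsilon)x.$$

**(F3)** (Theorem 31.) Let $\bar D_m=\sup_{s,\bar s}D^{S_m}(s,\bar s)$ and $\sum_me^{-\Delta_m}\le1$. A penalised ρ-estimator $t_0\in\bigcup_mS_m$ satisfies, with probability at least $1-e^{-\xi}$,
$$h^2(s,t_0)\le C\inf_m\{h^2(s,S_m)+\bar D_m+\Delta_m+\xi\}.$$

**(F4)** The bounds (2) hold. These are Proposition 50, and Lemma 49 with the entropy bound in the proof of Theorem 12, applied to the variables $\zeta_i\psi_t(X_i)$. The signs change neither second moments nor empirical covering numbers. In the VC case one applies the lemma for $y^2\ge V$ and uses the monotonicity of $\mathfrak r$ for smaller $y$.

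### Plan of the proof

To each probability $w$ on the model, or on pairs from the model, we attach bounded test functions whose $w$-average is at most 1 everywhere. A fixed point then gives a $w$ that passes all its own tests on the sample. Pointwise inequalities turn these tests into the sharp constants.

The difficulty is that the tests depend on $w$, and so on arbitrarily many elements of $S$. We average them over a clipping level. The averaged tests can be built from the $\psi_t$ by Lipschitz maps and convex combinations, so they are no more complex than the class used in (1).

Several ingredients have precedents. Using a game to reach an optimal constant comes from [BKM]. Clipped likelihood ratios go back to Huber [H]. Bounding an affinity by a linear functional of $s$ comes from [B].

## 3. The tests

Put $\alpha=\sqrt2$ and $\beta=\sqrt2-1$, so that $\alpha-\beta=1$ and $\alpha/\beta=\lambda_3$. For $a,b\ge0$ let
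$$v(a,b)=\max(\alpha a-\beta b,\ \beta a)=\beta a+(a-\beta b)_+ .$$
This function is positively homogeneous, $\beta a\le v(a,b)\le\alpha a$, and $v(1,1)=1$.

For each type we choose an index set $\Theta$, functions $v_\theta\ge0$, and a continuous distribution function $\gamma$ of a probability on $[0,1]$.

- For $k=1,2$: $\ \Theta=S$, $\ v_t=\sqrt t$, $\ \gamma(x)=\min(x^2,1)$.
- For $k=3$: $\ \Theta=S\times S$, $\ v_{(t,t')}=v(\sqrt t,\sqrt{t'})$, $\ \gamma(x)=\min(64x^2,x,1)$.

In both cases
$$\int_0^1\tau^{-1}\,d\gamma(\tau)\le7.\tag{3}$$

Let $w$ be a finitely supported probability on $\Theta$, and let $p\in[1/8,1/4]$. Angle brackets $\langle\cdot\rangle$ denote the uniform average over $p$ in this interval. At each point of the sample space define
$$\Lambda(\sigma)=\sum_\theta w_\theta\,\gamma(v_\theta/\sigma)\quad(\sigma>0),\qquad \sigma_p=\sup\{\sigma>0:\Lambda(\sigma)\ge p\},$$
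$$g_{\theta,p}=p^{-1}\gamma(v_\theta/\sigma_p),\qquad \bar g_{w,\theta}=\langle g_{\theta,p}\rangle .$$
By convention, $g_{\theta,p}=0$ where $v_\theta=0$, and $g_{\theta,p}=1/p$ where $v_\theta>0=\sigma_p$.

**Lemma 4.**

(i) We have $\sum_\theta w_\theta g_{\theta,p}\le1$, with equality where $\sigma_p>0$.

(ii) Let $w^j\to w$ in a finite-dimensional simplex. At each point, $\sigma_p$ and $g_{\theta,p}$ converge to their values at $w$, for all but countably many $p$.

(iii) Let $H(z)=\langle p^{-1}\mathbf 1_{z<p}\rangle$. Then $H$ is 64-Lipschitz and $\int_0^1H=1$. Where $v_\theta>0$,
$$\bar g_{w,\theta}=\int_0^1H\Big(\sum_{\theta'}w_{\theta'}\,\gamma\big(\tau v_{\theta'}/v_\theta\big)\Big)\,d\gamma(\tau).\tag{4}$$

*Proof.* The function $\Lambda$ is continuous, nonincreasing, and tends to 0 at infinity. So $\sigma_p<\infty$, and for $\sigma>0$,
$$\sigma_p<\sigma\iff\Lambda(\sigma)<p.\tag{5}$$
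This also gives joint measurability. If $\sigma_p>0$, then $\Lambda(\sigma_p)=p$. If $\sigma_p=0$, then $w\{\theta:v_\theta>0\}=\Lambda(0+)\le p$. This proves (i).

If $\|w^j-w\|_1\le\delta<p$, then $\sigma_p(w^j)$ lies between $\sigma_{p+\delta}(w)$ and $\sigma_{p-\delta}(w)$. The monotone function $p\mapsto\sigma_p(w)$ has countably many discontinuities. Moreover $g_{\theta,p}$ is a continuous function of $\sigma_p\in[0,\infty)$. This proves (ii).

The two properties of $H$ follow from its definition. By (5) and the continuity of $\gamma$,
$$\gamma(v_\theta/\sigma_p)=\int_0^1\mathbf 1\{\sigma_p<v_\theta/\tau\}\,d\gamma(\tau)=\int_0^1\mathbf 1\{\Lambda(v_\theta/\tau)<p\}\,d\gamma(\tau).$$
Divide by $p$ and average to obtain (4). ∎

For $z\in L^2$ put $\ell(z)=n-\int z\sqrt s$. Define
$$z_w=\Big(\sum_tw_tt\Big)^{1/2}\quad(k=1),\qquad z_w=\sum_tw_t\sqrt t\quad(k=2).$$
In both cases $L_k=\ell(z_{\hat w})$.

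**Lemma 5.** For each $k$ there is a real function $B(w,\theta)$, independent of $s$ and of the data, with the following properties. It is continuous in $w$ on each finite-dimensional simplex, and $\sum_\theta w_\theta B(w,\theta)\le0$. Moreover the quantity
$$\mathcal E(w,\theta)=\int s(\bar g_{w,\theta}-1)+B(w,\theta)$$
satisfies, for every density $s$ and all $t,t'\in S$,
$$2\big[\ell(z_w)-2h^2(s,t)\big]\le\mathcal E(w,t)\qquad(k=1),\tag{6}$$
$$\ell(z_w)-3h^2(s,t)\le\mathcal E(w,t)\qquad(k=2),\tag{7}$$
$$2\beta\big[h^2(s,t')-\lambda_3h^2(s,t)\big]\le\mathcal E(w,(t,t'))+F_w(t')-F_w(t)\qquad(k=3).\tag{8}$$
Here $F_w:S\to[0,2n]$ is a function that does not depend on $s$.

*Proof.* For $k=1,2$ put $r=p\sigma_p^2$. Then $g_{t,p}=\min(t/r,1/p)$ where $t>0$. Lemma 4(i) gives
$$r=\sum_tw_t\min(t,r/p)\le\sum_tw_tt,\tag{9}$$
and this also holds when $r=0$.

**Type 1.** Take $B=0$. We have $2\sqrt t-\sqrt r\le t/\sqrt r$ when $r>0$, and always $2\sqrt t\le\sqrt{t/p}$. Since $z_w\ge\sqrt r$ by (9), it follows that $2\sqrt t-z_w\le\sqrt{t\,g_{t,p}}$. Therefore
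$$2\sqrt s\,(2\sqrt t-z_w)\le s\,g_{t,p}+t.$$
Integrating and averaging over $p$ gives (6).

**Type 2.** Put $q_t=\frac14(3-z_w/\sqrt t)_+^2$ where $t>0$, and $q_t=0$ elsewhere. Where $t>0$ we have $t/g_{t,p}=\max(r,pt)$. Hence, everywhere,
$$\sqrt s\,(3\sqrt t-z_w)\le2\sqrt{s\,t\,q_t}\le s\,g_{t,p}+q_t\max(r,pt).$$
This gives (7) with
$$B(w,t)=\Big\langle\int q_t\max(r,pt)\Big\rangle-n.$$

The inequality $x+2/\sqrt x\ge3$ gives $q_t\le\sqrt t/z_w$ where $z_w>0$. Where $z_w=0$, we have $q_t=0$ for every $t$ in the support of $w$. So $\sum_tw_tq_t\le1$. Also $pq_t\le9/16\le1$. Using (9),
$$\sum_tw_tq_t\max(r,pt)=\sum_tw_tq_t\big[r+p(t-r/p)_+\big]\le r+\sum_tw_t(t-r/p)_+=\sum_tw_tt.$$
Integration gives $\sum_tw_tB(w,t)\le0$.

**Type 3.** We first prove a numerical inequality. For $a,b\ge0$ put
$$e=(\alpha a-\beta b)_+,\quad v=v(a,b),\quad g=\min(64pv^2,\ v,\ 1/p),\quad\phi(b)=(1-2\beta b)_+ .$$
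Note that $e\le v$. With $e^2/g=0$ when $e=0$, we claim that
$$e^2/g+g+\phi(a)-\phi(b)\le1+a^2.\tag{10}$$

*Case 1: $e=0$ or $g=v$.* Then $e^2/g+g\le2v$, and
$$2v-\phi(b)\le\max(2\alpha a-1,\ 2\beta a).$$
Add $\phi(a)=\max(0,1-2\beta a)$. The left side of (10) is then at most
$$\max(2\sqrt2a-1,\ 2a,\ 2\beta a,\ 1)\le1+a^2.$$

*Case 2: $g=1/p<v$.* Then $a\ge4/\sqrt2>1/(2\beta)$, so $\phi(a)=0$. Moreover $e^2/g+g\le2pv^2\le v^2/2\le a^2$.

*Case 3: $e>0$ and $g=64pv^2<v$.* Then $v<1/(64p)\le1/8$. So $g\le1/8$, $e^2/g\le1/8$ and $a\le v/\beta<1/2$. Since $\beta b<\alpha a$, we also have
$$\phi(a)-\phi(b)\le2\beta(b-a)_+\le2a.$$
The left side of (10) is at most $\frac14+2a\le(1-a)^2+2a=1+a^2$.

This proves (10). Now put $u=p\sigma_p$. Since $\gamma(x)\le x$, Lemma 4(i) gives $u\le\sum_\theta w_\theta v_\theta$, and hence $\int u^2\le2n$. Define
$$F_w(t)=\Big\langle\int u\,(u-2\beta\sqrt t)_+\Big\rangle,\qquad B(w,\theta)=-\Big\langle\int u^2(g_{\theta,p}-1)\Big\rangle .$$
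By Lemma 4(i), $\sum_\theta w_\theta B(w,\theta)=0$.

Let $\theta=(t,t')$ and $e_\theta=(\alpha\sqrt t-\beta\sqrt{t'})_+$. Where $u>0$, apply (10) with $a=\sqrt t/u$ and $b=\sqrt{t'}/u$. The number $g$ in (10) is then $g_{\theta,p}$. Multiplying by $u^2$ gives
$$e_\theta^2/g_{\theta,p}\le t-u^2(g_{\theta,p}-1)+u(u-2\beta\sqrt{t'})_+-u(u-2\beta\sqrt t)_+ .$$
Where $u=0$ this also holds, because the left side is then at most $2pt$. Combine it with
$$2\sqrt s\,(\alpha\sqrt t-\beta\sqrt{t'})\le s\,g_{\theta,p}+e_\theta^2/g_{\theta,p}.$$
The left side here integrates to $2n+2\beta h^2(s,t')-2\alpha h^2(s,t)$. Integrating and averaging over $p$ proves (8).

In all cases, the continuity of $B$ follows from Lemma 4(ii) and dominated convergence. Indeed the integrands are bounded by a constant times a finite sum of densities. ∎

## 4. Complexity of the tests

Fix $s$, an element $\bar s\in S$, and a deterministic function $c:S\to[0,\infty)$. Put
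$$W=\sup_{t\in S}\big[\mathsf R\psi_t-c(t)\big].$$
Extend $c$ to pairs by $c(t,t')=c(t)+c(t')$, and to probabilities by $c(w)=\sum_\theta w_\theta c(\theta)$.

Let $\Theta_{\bar s}=\{\bar s\}$ for $k=1,2$, and $\Theta_{\bar s}=\{\bar s\}\times S$ for $k=3$. For $\theta\in\Theta_{\bar s}$, the function $v_\theta$ vanishes exactly where $\bar s$ does. So
$$1-\bar g_{w,\theta}=f_{w,\theta}+\mathbf 1_{\bar s=0},\qquad\text{where }f_{w,\theta}=(1-\bar g_{w,\theta})\mathbf 1_{\bar s>0}.\tag{11}$$

**Lemma 6.** There is a universal constant $K$ such that
$$U=\sup_{w,\ \theta\in\Theta_{\bar s}}\big[K^{-1}\mathsf Zf_{w,\theta}-c(\theta)-c(w)\big]$$
satisfies $\mathbb EG(U)\le\mathbb EG(W)$ for every convex nondecreasing $G:\mathbb R\to\mathbb R$. Here $w$ ranges over the finitely supported probabilities on $\Theta$ with rational weights.

*Proof.* **Step 1: a calculus for penalised suprema.** Condition on the data and identify a function with its vector of values at the $X_i$. Consider a family $(f_j,a_j)_j$ of uniformly bounded vectors $f_j$ with *prices* $a_j\ge0$. Say that it has *size at most* $A>0$ if
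$$\mathbb E_\zeta G\Big(\sup_j[A^{-1}\mathsf Rf_j-a_j]\Big)\le\mathbb E_\zeta G(W)$$
for every convex nondecreasing $G$. The family $(\psi_t,c(t))_t$ has size at most 1. Passing to a subfamily or raising prices preserves a size bound. We use four further rules.

- **(R1)** Applying $L$-Lipschitz maps $\varphi_i$ with $\varphi_i(0)=0$ to the coordinates multiplies a size bound by $L$.
- **(R2)** If two families have sizes at most $A$ and $A'$, then the family of all pairs $(f+f',\,a\vee a')$ has size at most $A+A'$.
- **(R3)** Taking convex combinations of the pairs $(f_j,a_j)$ preserves a size bound.
- **(R4)** If $(f_{j,\tau},a_j)_j$ has size at most $A(\tau)$ for each $\tau$, then $(\int f_{j,\tau}\,d\gamma(\tau),a_j)_j$ has size at most $\int A\,d\gamma$.

Rule (R3) holds by linearity. For (R2) and (R4), the new supremum is at most an average of the old ones, with weights proportional to their size bounds. Jensen's inequality then applies.

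Rule (R1) is the contraction argument of Ledoux and Talagrand [LT, Theorem 4.12]. We recall it to show that prices are allowed. Rescale and treat one sign at a time. It suffices to show that
$$G\big(\sup[x+\varphi(y)]\big)+G\big(\sup[x-\varphi(y)]\big)\le G\big(\sup[x+y]\big)+G\big(\sup[x-y]\big).$$
Here $\varphi$ is 1-Lipschitz, $\varphi(0)=0$, and the suprema, all finite, run over one set of pairs $(x,y)$.

The larger of the two arguments on the left is $\sup[x+|\varphi(y)|]$. This is at most $\sup[x+|y|]$, the larger argument on the right. The sum of the arguments on the left is at most $\sup[x+x'+|y-y'|]$, the sum of those on the right. The inequality follows by weak majorisation.

**Step 2: the inner functions in (4).** Discard the coordinates where $\bar s(X_i)=0$, using (R1) with $\varphi_i=0$. On the others put $A_t=\sqrt{t/\bar s}=\psi^{-1}(\psi_t)$.

We *centre* an expression in the $A_t$ by subtracting its value when all the $A_t$ equal 1. In this step and the next, sizes refer to centred expressions. Rule (R1) then applies to any Lipschitz map.

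Fix $\tau\in(0,1]$. Since $\psi'(x)\ge1/(1+x^2)$, the map sending $\psi_t$ to $(\tau A_t)\wedge9$ has Lipschitz constant at most $\tau(1+81/\tau^2)\le82/\tau$. So the family $((\tau A_t)\wedge9,\ c(t))_t$ has size at most $82/\tau$.

We claim that the family
$$\Big(\gamma(\tau v_{\theta'}/v_\theta),\ c(\theta)+c(\theta')\Big),\qquad\theta\in\Theta_{\bar s},\ \theta'\in\Theta,\tag{12}$$
has size at most $C/\tau$.

For $k=1,2$ the function in (12) is $\gamma((\tau A_{\theta'})\wedge9)$, so (R1) suffices.

For $k=3$, write $\theta=(\bar s,t)$ and $\theta'=(t',t'')$. Then
$$\gamma(\tau v_{\theta'}/v_\theta)=\gamma\!\left(\frac{v\big((\tau A_{t'})\wedge9,\ (\tau A_{t''})\wedge9\big)}{v(1,\ A_t\wedge9)}\right).\tag{13}$$
To check the truncations, note first that $v(1,b)=v(1,b\wedge9)\in[\beta,\alpha]$. If $\tau A_{t'}\ge\alpha/\beta$, the numerator is at least $\alpha$ with or without truncation, so both sides equal 1. If $\tau A_{t'}<\alpha/\beta$, truncation does not change the numerator, because $\alpha/\beta<9\beta$.

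The right side of (13) is obtained from the three truncated variables by a fixed number of sums and scalar maps with universal Lipschitz constants. Indeed:

- $v(a,b)=\beta a+(a-\beta b)_+$;
- the map $b\mapsto1/v(1,b)$ is bounded and Lipschitz;
- a product of bounded numbers is $xy=\frac14[(x+y)^2-(x-y)^2]$;
- $\gamma$ is 2-Lipschitz.

Rules (R1) and (R2) prove the claim.

**Step 3: conclusion.** Apply (R3) to (12), then (R1) with the map $H$, and then (R4), using (3). The centring constant of (4) is
$$\int_0^1H(\gamma(\tau))\,d\gamma(\tau)=\int_0^1H=1.$$
After a change of sign, allowed by (R1), the family $(f_{w,\theta},\,c(\theta)+c(w))$ has size at most a universal constant $K_0$.

Finally we symmetrise. Denote the members of this family by $(f,a)$, let $X'$ be an independent copy of the sample, and take $K=2K_0$. By Jensen's inequality, symmetry and convexity,
$$\mathbb EG(U)\le\mathbb EG\Big(\sup\Big[\frac1{2K_0}\sum_i\zeta_i\big(f(X_i)-f(X_i')\big)-a\Big]\Big)\le\mathbb EG\big(\sup[K_0^{-1}\mathsf Rf-a]\big)\le\mathbb EG(W).\qquad∎$$

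## 5. The estimators

**Proposition 7.** Let $S$ be a countable set of densities, and let $\hat c:S\to[0,\infty)$ be a penalty depending measurably on the data. For each $k$ there is an estimator of type $k$, depending only on $S$ and $\hat c$, with the following property. For all $s,\bar s,c$ as in Section 4,
$$L_k\le\lambda_kh^2(s,\bar s)+C\big[1+\hat c(\bar s)+\Gamma+U_++(\mathsf Z\mathbf 1_{\bar s=0})_+\big],\tag{14}$$
where $\Gamma=\sup_{t\in S}(c(t)-\hat c(t))_+$ and $U$ is as in Lemma 6.

*Proof.* Extend $\hat c$ to pairs and probabilities in the same way as $c$. Choose finite sets $T_m$ increasing to $S$, and let $\Theta_m$ be $T_m$ or $T_m\times T_m$ according to the type. Define the observable quantity
$$\Phi(w,\theta)=\mathsf N(\bar g_{w,\theta}-1)+B(w,\theta).$$
By Lemmas 4 and 5, it is continuous on the simplex over $\Theta_m$, and $\sum_\theta w_\theta\Phi(w,\theta)\le0$.

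Put $a_\theta(w)=\Phi(w,\theta)-K\hat c(\theta)$. Consider the map sending $w$ to the Euclidean projection of $w+a(w)$ onto the simplex. By Brouwer's theorem it has a fixed point $w$. The optimality condition for the projection gives
$$\max_{\theta\in\Theta_m}a_\theta(w)\le\sum_\theta w_\theta a_\theta(w)\le-K\hat c(w).$$
By continuity there is a rational $\hat w^m$ with
$$\Phi(\hat w^m,\theta)\le1+K\hat c(\theta)-K\hat c(\hat w^m)\qquad\text{for all }\theta\in\Theta_m.\tag{15}$$
Here and below we take the first admissible choice in a fixed enumeration, which ensures measurability.

By (11), $\mathcal E(w,\theta)=\Phi(w,\theta)+\mathsf Zf_{w,\theta}+\mathsf Z\mathbf 1_{\bar s=0}$ for $\theta\in\Theta_{\bar s}$. By the definition of $U$, we have $\mathsf Zf_{w,\theta}\le K[U+c(\theta)+c(w)]$. Also $c\le\hat c+2\Gamma$ on $\Theta$. So (15) gives, for $\theta\in\Theta_m\cap\Theta_{\bar s}$,
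$$\mathcal E(\hat w^m,\theta)\le Q+2K\hat c(\theta),\qquad Q=1+4K\Gamma+KU_++(\mathsf Z\mathbf 1_{\bar s=0})_+.\tag{16}$$
It remains to extract one estimator from the sequence $(\hat w^m)$.

**Type 3.** Let $F=\liminf_mF_{\hat w^m}$, a function from $S$ to $[0,2n]$. Choose $\hat t$ minimising $F+2K\hat c$ within 1. For all large $m$, (8) and (16) apply to $\theta=(\bar s,\hat t)$. Move $F_{\hat w^m}(\bar s)$ to the left side and take lower limits. This yields
$$2\beta\big[L_3-\lambda_3h^2(s,\bar s)\big]\le Q+2K\hat c(\bar s)+2K\hat c(\hat t)+F(\hat t)-F(\bar s)\le Q+4K\hat c(\bar s)+1.$$

**Types 1 and 2.** Put $z^m=z_{\hat w^m}$, so that $\|z^m\|_2^2\le n$. By (6), (7) and (16), whenever $\bar s\in T_m$,
$$\ell(z^m)\le\lambda_kh^2(s,\bar s)+Q+2K\hat c(\bar s).\tag{17}$$
Let $\mathcal K_m$ be the set of finite rational convex combinations of $z^m,z^{m+1},\dots$. The numbers $\nu_m=\inf_{z\in\mathcal K_m}\|z\|_2^2$ increase to a limit $\nu\le n$. Put $\delta=1/(8n)$. Choose $m$ with $\nu_m>\nu-\delta$, and then $z=\sum_j\pi_jz^j\in\mathcal K_m$ with $\|z\|_2^2<\nu+\delta$. The estimator is $\hat w=\sum_j\pi_j\hat w^j$.

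To analyse it, take $m'\ge m$ with $\bar s\in T_{m'}$, and $z'\in\mathcal K_{m'}$ with $\|z'\|_2^2<\nu+\delta$. Since $(z+z')/2\in\mathcal K_m$, the parallelogram law gives $\|z-z'\|_2^2\le8\delta$. Hence $\ell(z)\le\ell(z')+1$. Since $\ell$ is affine, $z'$ satisfies (17). Finally $z_{\hat w}\ge z$ pointwise, by concavity of $w\mapsto z_w$. So $L_k=\ell(z_{\hat w})\le\ell(z')+1$. ∎

## 6. Proofs of Theorems 1 and 2

**Lemma 8.** Let $S$ be a model, let $s,\bar s$ be densities, and let $0<\varepsilon\le1$ and $\xi>0$. With probability at least $1-e^{-\xi}$,
$$|\mathsf R\psi_t|\le42\varepsilon y_t^2+21\varepsilon D_\varepsilon(s,\bar s)+21(1+\xi)/\varepsilon\qquad\text{for all }t\in S.$$

*Proof.* For $j\ge0$ put $R_j^2=2^j[D_\varepsilon+(1+\xi)/\varepsilon^2]$. Then $\mathfrak r(R_j)\le\varepsilon R_j^2$. Apply (F1) and (F2) with $x=\varepsilon^2R_j^2\ge\xi+2^j$. Outside an event of probability $e^{-\xi-2^j}$,
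$$\sup_{y_t\le R_j}|\mathsf R\psi_t|\le(2+\tfrac34+18)\varepsilon R_j^2\le21\varepsilon R_j^2 .$$
These probabilities sum to less than $e^{-\xi}$. For each $t$, the least $j$ with $y_t\le R_j$ satisfies $R_j^2\le2y_t^2+R_0^2$. ∎

In the proofs below we fix $\bar s\in S$ and write $h=h(s,\bar s)$. The estimators do not depend on $\bar s$, and the final bounds are deterministic. So we may pass to the infimum over $\bar s$ at the end.

Since $\int_{\bar s=0}s\le2h^2$, Bernstein's inequality gives, with probability at least $1-e^{-\xi}$,
$$\mathsf Z\mathbf 1_{\bar s=0}\le2h\sqrt\xi+\xi.\tag{18}$$
Each proof uses three events of probability at least $1-e^{-\xi}$. Replacing $\xi$ by $\xi+\log3$ gives the stated probability.

**Proof of Theorem 1.** Let $t_0$ be the ρ-estimator in (1). Since $\mathfrak w\le2\mathfrak r$ and $\varepsilon\le c_0/2$, we have $D^S\le D_\varepsilon$. So with probability at least $1-e^{-\xi}$,
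$$h^2(s,t_0)\le C(h^2+D_\varepsilon+\xi).$$
Apply Proposition 7 with
$$\hat c(t)=84\varepsilon h^2(t,t_0),\qquad c(t)=42\varepsilon y_t^2+21\varepsilon D_\varepsilon .$$
The triangle inequality gives
$$\Gamma\le84\varepsilon h^2(s,t_0)+42\varepsilon h^2+21\varepsilon D_\varepsilon,\qquad\hat c(\bar s)\le168\varepsilon\big(h^2+h^2(s,t_0)\big).$$
By Lemma 8, $\mathbb P[W>21(1+x)/\varepsilon]\le e^{-x}$ for all $x>0$. Lemma 6 then gives
$$\mathbb Ee^{\varepsilon U/42}\le\mathbb Ee^{\varepsilon W/42}\le2\sqrt e\le e^2 .$$
So with probability at least $1-e^{-\xi}$,
$$U\le42(2+\xi)/\varepsilon.\tag{19}$$
Insert these bounds and (18) into (14), and use $2h\sqrt\xi\le\varepsilon h^2+\xi/\varepsilon$. ∎

**Proof of Theorem 2(a).** A model of dimension at most $d$ has $D_\varepsilon\le4d/\varepsilon^2$ for $\varepsilon\le1$. In particular $D^S\le Cd$.

Put $d(t)=\inf\{d_m+\Delta_m:t\in S_m\}$. The estimator $t_0$ of (F3) satisfies $h^2(s,t_0)\le C(h^2+d(\bar s)+\xi)$ with probability at least $1-e^{-\xi}$. Take
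$$\hat c(t)=84\varepsilon h^2(t,t_0)+84\,d(t)/\varepsilon,\qquad c(t)=42\varepsilon y_t^2+84\,d(t)/\varepsilon .$$
Apply Lemma 8 to each $S_m$ with $x+\Delta_m$ in place of $\xi$. A union bound gives $\mathbb P[W>21(1+x)/\varepsilon]\le e^{-x}$, so (19) holds again. Moreover
$$\Gamma+\hat c(\bar s)\le C\varepsilon\big(h^2+h^2(s,t_0)\big)+84\,d(\bar s)/\varepsilon .$$
By (14) and (18),
$$L_k\le(\lambda_k+C\varepsilon)h^2+C\big(d(\bar s)+\xi\big)/\varepsilon .$$
Dividing $\varepsilon$ by a universal constant gives the statement. ∎

**Proof of Theorem 2(b).** Put $\bar d=d+\log n+\xi$. Apply Lemma 8 with $\varepsilon=1/j$ for $j=1,\dots,n$, and with $\xi+2\log n$ in place of $\xi$. With probability at least $1-e^{-\xi}/n$,
$$|\mathsf R\psi_t|\le42y_t^2/j+105\,j\bar d\qquad\text{for all }t\in S,\ j\le n .$$
Choose $j=1\vee\lceil y_t/\sqrt{\bar d}\,\rceil$, which is at most $n$ because $y_t^2\le2n$ and $\bar d\ge2$. On this event,
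$$|\mathsf R\psi_t|\le c(t):=147\big(y_t\sqrt{\bar d}+\bar d\big)\qquad\text{for all }t\in S,$$
so $W\le0$. Since $W\le n$ always, Lemma 6 gives $\mathbb EU_+\le\mathbb EW_+\le e^{-\xi}$. Hence $U\le1$ with probability at least $1-e^{-\xi}$.

Take $\hat c(t)=147\sqrt{\bar d}\,h(t,t_0)$, with $t_0$ as in (1). With probability at least $1-e^{-\xi}$ we have $h(s,t_0)\le C(h+\sqrt{\bar d})$. Since $y_t\le h(t,t_0)+h(s,t_0)+h$, on that event
$$\Gamma+\hat c(\bar s)\le C\big(h\sqrt{\bar d}+\bar d\big).$$
Now (14) and (18) give
$$L_k\le\lambda_kh^2+C\big(h\sqrt{\bar d}+\bar d\big)\le\big(\sqrt{\lambda_k}\,h+C\sqrt{\bar d}\big)^2.\qquad∎$$

## 7. Proof of Theorem 3

In this section integrals are over one copy of $[0,1]$, and $\rho(f,f')=\int\sqrt{ff'}$. An estimator whose $n$ coordinates differ is treated coordinate by coordinate. As in [BKM] and [MBS], we hide mass in random spikes that the sample cannot detect.

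**The prior.** Fix $\eta\in[0,1/2]$. Put $a=(1-\eta)/M$ and
$$f_j=(1-a)t^j+(1-\eta)\mathbf 1_{I_j}.$$
Split $I_j$ into $N$ equal cells, and each cell into $N$ equal subcells. Let $\omega$ select one subcell in each cell. Define $s_{j,\omega}$ to equal $f_j$ off $I_j$, $N(1-\eta)$ on the selected subcells, and 0 on the rest of $I_j$. This is a density, and
$$h^2(s_{j,\omega},S^M)\le h^2(s_{j,\omega},t^j)=n\big(1-\sqrt{1-a}\big).\tag{20}$$
Draw $J$ and $\omega$ uniformly, and let $s=s_{J,\omega}$.

**A coupling.** Given $J$, draw $Y_1,\dots,Y_n$ i.i.d. from $f_J$. In each cell visited by $Y$, select the subcell containing the first visit. In the other cells select a subcell uniformly. Let $X_i=Y_i$, except that later visits to a cell are redrawn uniformly in its selected subcell.

Then $(J,\omega,X)$ has the required law, and $\mathbb P(X\ne Y)\le n^2/N$. So, as $N\to\infty$ with $n$ fixed, we may replace $\hat s(X)$ by $\hat s(Y)$.

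The visited cells have $s$-mass at most $n/N$. On each unvisited cell, $\mathbb E[\sqrt s\mid J,Y]\le N^{-1/2}$. By the Cauchy–Schwarz inequality,
$$\mathbb E\int_{I_J}\sqrt{s\,\hat s(Y)}\le\sqrt{n/N}+N^{-1/2}.$$
It follows that, as $N\to\infty$,
$$\mathbb E\rho\big(s,\hat s(X)\big)\le\sqrt{1-a}\;\mathbb E\rho\big(t^J,\hat s(Y)\big)+o(1).\tag{21}$$

**The Bayes risk.** Let $P_j=\mathbb P(J=j\mid Y)$ and $\kappa=\mathbb E\max_jP_j$. For $j\ne j'$ we have $\rho(t^j,t^{j'})=\rho_0:=1-1/(M-1)$. Put
$$b=\rho_0+(1-\rho_0)\kappa=1-\frac{1-\kappa}{M-1}.$$
A proper estimator has $\mathbb E\rho(t^J,\hat s(Y))\le b$. For an arbitrary estimator, the Cauchy–Schwarz and Jensen inequalities give
$$\mathbb E\rho\big(t^J,\hat s(Y)\big)\le\mathbb E\Big\|\sum_jP_j\sqrt{t^j}\Big\|_2=\mathbb E\Big(\rho_0+(1-\rho_0)\sum_jP_j^2\Big)^{1/2}\le\sqrt b .$$
Let $k=1$ for arbitrary estimators and $k=2$ for proper ones. By (21),
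$$\sup_{N,j,\omega}\mathbb E_{s_{j,\omega}}h^2(s_{j,\omega},\hat s)\ge n\big(1-\sqrt{1-a}\;b^{k/2}\big).\tag{22}$$

**Proof of (a).** Take $\eta=0$. Every $f_j$ is then uniform, so $\kappa=1/M$ and $b=1-a=q$. Apply (20) and (22).

**Proof of (b).** Take $\eta=2\varepsilon$. Since $\int f_j^2=1+\eta^2/(M-1)$,
$$\kappa=\frac1M\int\max_jf_j^{\otimes n}\le\frac1M\Big(\sum_j\int(f_j^{\otimes n})^2\Big)^{1/2}\le\Big(\frac{e^{n\eta^2/(M-1)}}M\Big)^{1/2}\le\Big(\frac{\sqrt n}M\Big)^{1/2}.$$
This tends to 0 as $n\to\infty$. Expand (20) and (22) to first order in $1/M$, and recall that $\lambda_k=1+k$ for $k=1,2$. The supremum in the statement is at least
$$\frac nM\Big[\frac{1-\eta+k}2-(1+k+\varepsilon)\frac{1-\eta}2-o(1)\Big]\ge\frac nM\Big[\frac\varepsilon2-o(1)\Big]=(1-o(1))\frac{\log n}{16\,\varepsilon}.$$

**Proof of (c).** Take $M=2$ and $\eta=\varepsilon$. By concavity, $\sqrt{1+\varepsilon}-1\ge(\sqrt2-1)\varepsilon$. So (20) gives $\lambda_3h^2(s,S^2)\le n(1-\varepsilon)$. It also gives $h^2(s,S^2)\le n/2$. Together these prove the first inequality.

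The Kullback–Leibler divergence between $f_1$ and $f_2$ is $\varepsilon\log\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon^2$. By the Bretagnolle–Huber inequality [T, Lemma 2.6], every guess of $J$ from $Y$ fails with probability at least $\frac14e^{-3n\varepsilon^2}$. For large $N$, the coupling then gives
$$\mathbb P\big[\hat s(X)\ne t^J\big]\ge\tfrac15e^{-3n\varepsilon^2}.$$
The same bound holds for some fixed value of $(J,\omega)$. The other element of $S^2$ has affinity at most $N^{-1/2}$ with $s$, and this is at most $\delta$ for large $N$. ∎

**Remark (the dimension in (1) cannot be kept).** Take the model of Theorem 3(b), with $\varepsilon$ a sufficiently small constant and $n$ large. Its elements are at mutual squared distance $\Delta=n/(M-1)\sim(\log n)/(8\varepsilon^2)$. Let $s$ be any density and $\bar s\in S^M$.

If $y^2<\Delta/2$, only $t=\bar s$ can satisfy $y_t\le y$, so $\mathfrak w(y)=0$. If $y^2\ge\Delta/2$, the bound (2) for finite models gives $\mathfrak w(y)\le C\varepsilon y^2\le c_0y^2$. Thus $D^{S^M}(s,\bar s)=1$. Yet Theorem 3(b) forces a remainder of order $(\log n)/\varepsilon$. So, for $k=1,2$, Theorem 1 cannot hold with a remainder of the form $C(\varepsilon)[D^S(s,\bar s)+\xi]$.
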